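\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Jack}{\operatorname{Jack}}
\newcommand{\cN}{\mathcal N}
\newcommand{\ZZ}{\mathbb Z}

\begin{document}

\title[Growth processes and Jack measure]{Growth processes and the exact rate of normal approximation for Jack measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Stein's method, Plancherel measure, Jack measure, growth process, Berry--Esseen theorem, local limit theorem}

\begin{abstract}
A second order version of the normal approximation theorem of Fulman and Goldstein for growth processes is proved, and applied to the content sum under Jack$_\alpha$ measure on partitions of $n$. In both the $L^1$ and Kolmogorov metrics, the distance to the normal has exact order $\min(1,\max(\alpha,1/\alpha)^{1/2}/n)$, uniformly in $n$ and $\alpha$. This proves a bound conjectured by Fulman and removes its $n^{-1/2}$ term. For each fixed $\alpha$ the asymptotic constants are determined.
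\end{abstract}

\maketitle

\section{Introduction}

Fulman and Goldstein \cite{FG} applied the zero bias transformation of \cite{GR} to statistics of the form $W=V+T$, where $T$ is the contribution of the last step of a growth process. Their main theorem bounds the $L^1$ distance from $W$ to the normal, and the bound is never smaller than the standard deviation of that step. Section \ref{review} recalls their setting and a smoothing inequality. Section \ref{general} gives conditions under which the error can be as small as the variance of the last step.

Section \ref{jack} verifies these conditions for the standardized content sum $W_\alpha$ of a partition of $n$ drawn from Jack$_\alpha$ measure. At $\alpha=1$ this is a multiple of the character ratio of a transposition under Plancherel measure, whose asymptotic normality is due to Kerov \cite{K1}. Write $\alpha^*=\max(\alpha,1/\alpha)$. The $L^1$ bound of \cite{FG} has order
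\[
\max\left(1/\sqrt n,\ \sqrt{\alpha^*}/n\right).
\]
Fulman \cite{F1} conjectured a bound of this order in the Kolmogorov metric, and Chen, Rai\v c and Th\`anh \cite{CRT} proved it up to a logarithmic factor. We show that in both metrics the true order is $\min(1,\sqrt{\alpha^*}/n)$, with matching upper and lower bounds for all $n\ge2$ and $\alpha>0$. In particular the rate for fixed $\alpha$ is $1/n$, where the best previous bound was of order $1/\sqrt n$. The same rate $1/n$ is known for smooth linear statistics of $\beta$ ensembles \cite{AHMP}, the continuous analogs of Jack measure. Our constants are universal, but unlike those of \cite{FG} and \cite{CRT} they have not been computed.

Section \ref{fixed} treats fixed $\alpha$. There we find the limit of $n$ times each of the two distances, which depends on the arithmetic of $\alpha$, and prove a local limit theorem when $\alpha$ is rational.

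\section{Stein pairs and smoothing} \label{review}

An exchangeable pair $W,W'$ with $E(W'|W)=(1-a)W$ is called an $a$-Stein pair. As in \cite{FG}, let $\tau$ be a random object, let $V$ be a function of $\tau$, and let $T,T'$ be conditionally independent and identically distributed given $\tau$. We assume that
\begin{equation}\label{setting}
\begin{gathered}
W=V+T,\ W'=V+T' \text{ is an $a$-Stein pair of variance one,}\\
E(T|\tau)=0,\qquad E(T^2|\tau)=a.
\end{gathered}
\end{equation}
Let $F$ be the distribution function of $W$, and let $\Phi$ and $\varphi$ be the standard normal distribution function and density. The $L^1$ and Kolmogorov distances from $W$ to the normal are $\|F-\Phi\|_1$ and $\|F-\Phi\|_\infty$. Under (\ref{setting}), Theorem 3.1 of \cite{FG} gives
\begin{equation}\label{FGbound}
\|F-\Phi\|_1\le 2E|T|+E|T|^3/a,
\end{equation}
and the right side is at least $\sqrt a$. Since $E(W'|\tau,T)=V$, the Stein pair condition can be written as
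\begin{equation}\label{regress}
E(T|W)=aW.
\end{equation}

For real $\kappa_3,\kappa_4$, define the Edgeworth approximation
\begin{equation}\label{Psi}
\Psi(x)=\Phi(x)-\varphi(x)\left(\frac{\kappa_3}{6}(x^2-1)+\frac{\kappa_4}{24}(x^3-3x)\right),
\end{equation}
whose Fourier--Stieltjes transform is
\[
\psi(t)=g(t)\left(1-\frac{i\kappa_3t^3}{6}+\frac{\kappa_4t^4}{24}\right),\qquad g(t)=e^{-t^2/2}.
\]
We write $\|\cdot\|=\|\cdot\|_1+\|\cdot\|_\infty$, and for a function $D$ on an interval $J$,
\[
\cN_J(D)=\int_J|D|+\left(\int_J|D|^2+|D'|^2\right)^{1/2}.
\]
Both halves of the following inequality go back to Esseen.

\begin{lemma}\label{smooth}
Let $Y$ have finite variance, distribution function $F_Y$ and characteristic function $f_Y$, and let $D(t)=(f_Y(t)-\psi(t))/t$. For $L\ge1$,
\[
\|F_Y-\Psi\|\le C\left(1/L+\cN_{(0,L)}(D)\right),
\]
where $C$ depends only on an upper bound for $|\kappa_3|+|\kappa_4|$.
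\end{lemma}

\begin{proof}
For the supremum norm see \cite[XVI.3]{Fe}. For the $L^1$ norm, let $\rho$ be the probability density proportional to $(\sin(x/4)/x)^4$. It has a finite first absolute moment, and $\hat\rho$ vanishes outside $[-1,1]$. Convolution with $L\rho(Lx)$ changes each of $F_Y$ and $\Psi$ by at most $C/L$ in $L^1$. The smoothed difference $G$ has Fourier transform $iD(t)\hat\rho(t/L)$. Now use $\|G\|_1^2\le\pi\int(1+x^2)G(x)^2dx$ and Plancherel's identity.
\end{proof}

\section{General Result} \label{general}

This section sharpens (\ref{FGbound}) when two more conditional moments of $T$ are under control and the characteristic function $f(t)=Ee^{itW}$ decays.

\begin{theorem}\label{main}
Assume (\ref{setting}). Let $B\ge1$, $0<\delta\le1$ and $b_0,b_1,b_2\in[-B\delta,B\delta]$ satisfy
\begin{equation}\label{H1}
E\left|\frac{E(T^3|\tau)}a-b_0-b_1V\right|+E\left|\frac{E(T^4|\tau)}a-b_2\right|+\frac{E|T|^5}{a}\le B\delta^{3/2}.
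\end{equation}
Define $\Psi$ and $\psi$ with $\kappa_3=b_0$ and $\kappa_4=3b_1+b_2-3a$. Then, with $C$ depending only on $B$, for all $t\ge0$,
\begin{equation}\label{local}
|f(t)-\psi(t)|\le C\delta^{3/2}(t^3+t^9),\qquad |f'(t)-\psi'(t)|\le C\delta^{3/2}(t^2+t^{10}).
\end{equation}
If in addition, for some $L\in[\delta^{-1/2},\delta^{-3/2}]$,
\begin{equation}\label{H2}
|f(t)|\le B\delta^2\sqrt t\qquad\text{for }\delta^{-1/40}\le t\le L,
\end{equation}
then
\begin{equation}\label{global}
\|F-\Psi\|\le C\left(1/L+\delta^{161/160}\right)\quad\text{and}\quad \|F-\Phi\|\le C(1/L+\delta).
\end{equation}
\end{theorem}

A condition such as (\ref{H2}) cannot be avoided. For a normalized sum of $n$ random signs, with $T$ a summand chosen at random, (\ref{H1}) holds with $\delta=a=1/n$, yet both distances have order $n^{-1/2}$.

\begin{proof}
Implied constants depend only on $B$. From $a^2\le ET^4$ and (\ref{H1}) we have $a\le2B\delta$, so $\kappa_3,\kappa_4=O(\delta)$. Also $aE|T|^3\le E|T|^5$.

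Following the approach of Tikhomirov \cite{T}, we study $r(t)=f'(t)+tf(t)$. By (\ref{regress}),
\[
r(t)=E\left[e^{itV}(iT/a+t)e^{itT}\right].
\]
Expand $e^{itT}$, to third order in the first summand and to second order in the other, and condition on $\tau$. The terms of order less than two in $t$ cancel, and (\ref{H1}) gives
\[
r(t)=-\frac{it^2}2E\left[(b_0+b_1V)e^{itV}\right]+\left(\frac{b_2}6-\frac a2\right)t^3Ee^{itV}+O(\delta^{3/2}(t^2+t^4)).
\]
As $EV^2\le1$, we have $|Ee^{itV}-f(t)|\le t\sqrt a$ and $|EVe^{itV}+if'(t)|\le(1+t)\sqrt a$. Hence
\begin{equation}\label{ode}
r(t)=-\frac{it^2}2(b_0f-ib_1f')+\left(\frac{b_2}6-\frac a2\right)t^3f+O(\delta^{3/2}(t^2+t^4)).
\end{equation}

If $\Delta(0)=0$ and $\Delta'+t\Delta=\epsilon(t)$, then $\Delta(t)=g(t)\int_0^t\epsilon/g$, so that
\begin{equation}\label{solve}
|\Delta(t)|\le t\max_{[0,t]}|\epsilon|,\qquad |\Delta'(t)|\le(1+t^2)\max_{[0,t]}|\epsilon|.
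\end{equation}
Since $|f|,|f'|\le1$, (\ref{ode}) shows that $r=O(\delta(t^2+t^4))$. Applying (\ref{solve}) to $f-g$ gives $f-g=O(\delta(t^3+t^5))$ and $f'-g'=O(\delta(t^2+t^6))$. Substituting these in (\ref{ode}),
\[
r(t)=\left(-\frac{i\kappa_3t^2}2+\frac{\kappa_4t^3}6\right)g(t)+O(\delta^{3/2}(t^2+t^8)).
\]
The main term equals $\psi'+t\psi$, so (\ref{solve}) applied to $f-\psi$ yields (\ref{local}).

For (\ref{global}) we may assume $\delta$ is small. Let $t_0=\delta^{-1/40}$ and $D=(f-\psi)/t$. By (\ref{local}),
\begin{equation}\label{near}
\cN_{(0,t_0)}(D)=O(\delta^{3/2}t_0^{10})=O(\delta^{5/4}).
\end{equation}
Next let $J\subset[t_0,\delta^{-3/2}]$ be any interval of length at least $2$ on which $|f(t)|\le B\delta^2\sqrt t$. For $t\in J$, one of the points $t\pm\delta t^{1/4}$ lies in $J$. Taylor's formula and $|f''|\le1$ then give $f'(t)=O(\delta t^{1/4})$. Therefore
\begin{equation}\label{far}
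\cN_J(f/t)=O(\delta^{5/4}+\delta t_0^{-1/4})=O(\delta^{161/160}).
\end{equation}
Take $J=[t_0,L]$ and note that $\cN_{(t_0,\infty)}(\psi/t)=O(\delta^2)$. Lemma \ref{smooth} now gives the first bound in (\ref{global}), and the second follows from $\|\Psi-\Phi\|=O(\delta)$.
\end{proof}

\section{The Jack measure} \label{jack}

For $\alpha>0$, Jack$_\alpha$ measure gives a partition $\lambda$ of $n$ the probability
\[
\Jack_\alpha(\lambda)=\frac{\alpha^nn!}{\prod_{x\in\lambda}(\alpha a(x)+l(x)+1)(\alpha a(x)+l(x)+\alpha)},
\]
where $a(x)$ counts the boxes to the right of the box $x$ in its row, and $l(x)$ those below it in its column. The box in row $r$ and column $s$ has content $\alpha(s-1)-(r-1)$. Let $S(\lambda)$ be the sum of the contents of the boxes of $\lambda$, and for $\lambda$ drawn from Jack$_\alpha$ measure set
\[
W_\alpha=S(\lambda)/\sigma,\qquad \sigma^2=\alpha\binom n2 .
\]

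For fixed $\alpha$, Kolmogorov bounds of order $n^{-1/4}$ and $n^{-1/2}$ were obtained in \cite{F1} and \cite{F3} respectively; see also \cite{SS} for $\alpha=1$. The best bounds uniform in $\alpha$ are
\[
\sqrt{\frac2n}\left(2+\sqrt{2+\frac{\alpha^*}{n-1}}\right)\qquad\text{and}\qquad 8.2\max\left(\frac1{\sqrt n},\frac{\sqrt{\alpha^*}\log n}n\right),
\]
the first in the $L^1$ metric \cite{FG} and the second in the Kolmogorov metric \cite{CRT}. The logarithm was removed for $\alpha^*\ge n^{1+\epsilon}$, with a constant depending on $\epsilon$, in \cite{CRT} and \cite{CGR}. We prove the following.

\begin{theorem}\label{jackbound}
There are universal constants $c,C>0$ such that for all $n\ge2$ and $\alpha>0$, the distribution function $F$ of $W_\alpha$ satisfies
\[
c\min\left(1,\frac{\sqrt{\alpha^*}}n\right)\le\|F-\Phi\|_1\le C\min\left(1,\frac{\sqrt{\alpha^*}}n\right),
\]
and the same inequalities hold for $\|F-\Phi\|_\infty$.
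\end{theorem}

Transposing partitions shows that $W_{1/\alpha}$ has the law of $-W_\alpha$. So for the rest of this section $\alpha\ge1$, and
\[
\beta=\alpha-1,\qquad \delta=\alpha/\sigma,\qquad\text{so that}\quad \sqrt{2\alpha}/n\le\delta\le2\sqrt\alpha/n .
\]
The letters $c,C$ denote positive universal constants that may change from line to line.

We first recall Kerov's growth process. Along the boundary of a partition, addable and removable boxes alternate, and we name them by their contents. If $y<x<y'$ are an addable box $x$ and its two removable neighbors, then
\begin{equation}\label{gaps}
x-y=\alpha+w-1,\qquad y'-x=(w'-1)\alpha+1,
\end{equation}
where $w,w'\ge1$ are the lengths of the vertical and horizontal boundary segments meeting at $x$. Thus the addable boxes are more than $\alpha$ apart, and so are the removable ones. Define
\[
G_\tau(z)=\prod_{y\text{ removable}}(z-y-\beta)\Big/\prod_{x\text{ addable}}(z-x).
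\]
Its zeros and poles interlace, and consecutive ones are at least $1$ apart. We use two results of Kerov \cite[Lemma 7.2, Theorems 6.7 and 7.5]{K2}.
\begin{enumerate}
\item[(K1)] We have $G_\tau(z)=\int(z-x)^{-1}\mu_\tau(dx)$ for a probability measure $\mu_\tau$ on the addable boxes. Let $\lambda^0=\emptyset,\lambda^1,\ldots$ be the Markov chain that moves from $\tau$ to $\lambda=\tau+x$ with probability $p(\tau,\lambda)=\mu_\tau(x)$. Then $\lambda^n$ has the Jack$_\alpha$ distribution.
\item[(K2)] If $\lambda=\tau+x$ has size $j$ and $q(\lambda,\tau)=P(\lambda^{j-1}=\tau|\lambda^j=\lambda)$, then $1/G_\lambda$ has residue $-\alpha jq(\lambda,\tau)$ at $x+\beta$.
\end{enumerate}
Let $X_j$ be the content of the $j$th box added, $S_j=X_1+\cdots+X_j$, and $\mu_j=\mu_{\lambda^j}$. Write $m_\tau$ and $m_j$ for the characteristic functions of $\mu_\tau$ and $\mu_j$.

Adding a box $x$ to $\tau$ changes the corners in such a way that, for $\lambda=\tau+x$,
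\begin{equation}\label{R}
G_\lambda(z)=G_\tau(z)R(z-x),\qquad R(z)=\frac{z(z-\beta)}{(z-\alpha)(z+1)}=1+\frac{\alpha}{(z-\alpha)(z+1)}.
\end{equation}
Multiplying by an entire function $\chi$ and integrating over a large circle gives
\begin{equation}\label{dd}
\int\chi\,d\mu_\lambda=\int\chi\,d\mu_\tau+\alpha\int\chi[y,x+\alpha,x-1]\,\mu_\tau(dy),
\end{equation}
where $\chi[\cdot,\cdot,\cdot]$ is the second divided difference.

By \cite{F1} and \cite[Section 4]{FG}, the choice $\tau=\lambda^{n-1}$, $V=S_{n-1}/\sigma$, $T=X_n/\sigma$ satisfies (\ref{setting}) with $a=2/n$. The first lemma verifies (\ref{H1}). Its exact moment formulas are known \cite{F3}, and we rederive them along the way.

\begin{lemma}\label{moments}
Let $M_r(j)=\int y^r\mu_j(dy)$. For $j\le n$ we have $M_1(j)=0$, $M_2(j)=\alpha j$ and
\[
EM_4(j)\le C\alpha^2n(n+\alpha),\qquad \Var M_4(j)\le C\alpha^4n^2(n+\alpha).
\]
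If $\delta\le1$, then (\ref{H1}) holds with a universal $B$ and
\begin{equation}\label{kappas}
\kappa_3=\beta/\sigma,\qquad\kappa_4=4/n.
\end{equation}
\end{lemma}

\begin{proof}
The second divided difference of $z^r$ is the complete homogeneous symmetric polynomial of degree $r-2$. So (\ref{dd}) gives $M_1(j)=0$, $M_2(j)=\alpha j$, $M_3(j)=2\alpha S_j+\alpha\beta j$, and
\[
M_4(j)-M_4(j-1)=\alpha\left(\alpha(j-1)+3X_j^2+3\beta X_j+\alpha^2-\alpha+1\right).
\]
Hence $EM_4(j)=\alpha j(\alpha(2j-1)+\beta^2)$. Moreover $M_4(j)-EM_4(j)$ is a martingale with increments $3\alpha(X_j^2-\alpha(j-1)+\beta X_j)$, and $EX_j^4=EM_4(j-1)$, which gives the variance bound. Again by (\ref{dd}),
\[
EM_6(j)-EM_6(j-1)\le C\alpha(EM_4(j-1)+\alpha^4),
\]
so $EM_6(j)\le C\alpha^3n(n+\alpha)^2$.

Take $j=n-1$ and use $1/n\le\delta\le1$. We obtain
\[
\frac{E(T^3|\tau)}a=\frac\beta\sigma+\frac{2V}{n-1},\qquad \frac{ET^4}a=\frac4n+O(\delta^2),\qquad \frac{ET^6}a=O(\delta^2).
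\]
The standard deviation of $E(T^4|\tau)/a$ is $O(\sqrt{n+\alpha}/n^2)=O(\delta^{3/2})$, and $E|T|^5/a=O(\delta^{3/2})$ by Cauchy--Schwarz. Thus (\ref{H1}) holds with $b_0=\beta/\sigma$, $b_1=2/n$ and $b_2=4/n$.
\end{proof}

The main work is to prove (\ref{H2}) with $L$ of order $1/\delta$. We begin by showing that the measures $\mu_j$ are spread out. For $\alpha=1$ the next lemma is the identity $pq=1/|\lambda|$, which underlies the second moment estimate of Vershik and Kerov \cite{VK} for the first row.

\begin{lemma}\label{pq}
If $\lambda=\tau+x$, then $1/\alpha\le|\lambda|\,p(\tau,\lambda)\,q(\lambda,\tau)\le\alpha$.
\end{lemma}

\begin{proof}
Since $G_\lambda(x+\beta)=0$,
\[
-\frac{G_\lambda(z)}{z-x-\beta}=\int\frac{\mu_\lambda(dy)}{(z-y)(x+\beta-y)}.
\]
As $z\to x$ the left side tends to $p/\alpha$ by (\ref{R}). As $z\to x+\beta$ it tends to $1/(\alpha|\lambda|q)$ by (K2). So $|\lambda|pq$ is the ratio of the integrals at $z=x$ and $z=x+\beta$. By (\ref{gaps}), $\mu_\lambda$ has no atom in $(x-1,x+\alpha)$. Off this interval the ratio $(x+\beta-y)/(x-y)$ of the two integrands lies in $[1/\alpha,\alpha]$.
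\end{proof}

Set $u=\sqrt{\alpha/n}$, $\omega(x)=u/(1+x^2/(\alpha n))$ and $\omega(A)=\sum_{x\in A}\omega(x)$. As $\omega$ is unimodal with integral $\pi\alpha$,
\begin{equation}\label{spaced}
\omega(A)\le u+\pi\alpha/s\quad\text{if the points of $A$ are at least $s$ apart.}
\end{equation}
Let $\eta=e^{-5}/2560$. Call $\tau$ \emph{thin} if some set $A$ of its addable boxes has $\omega(A)\le\eta$ and $\mu_\tau(A)\ge1-\eta$.

\begin{lemma}\label{thin}
If $\alpha\le n$ and $n/2\le j<j+k\le n$, then $\lambda^j,\ldots,\lambda^{j+k-1}$ are all thin with probability at most $e^{-k}$.
\end{lemma}

\begin{proof}
For $j<l\le j+k$ let $Y_l=p(\lambda^{l-1},\lambda^l)\,\omega(X_l)/u^2$, and let $Y$ be the product of the $Y_l$. By Lemma \ref{pq}, $Y_l\le2\omega(X_l)/q(\lambda^l,\lambda^{l-1})$. Given $\lambda^l,\lambda^{l+1},\ldots$, the mean of the right side is twice the $\omega$-measure of the removable boxes of $\lambda^l$, which is at most $10$ by (\ref{spaced}). Conditioning successively in reverse time gives $EY\le10^k$.

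Now let $\mu=\mu_{l-1}$. Since $M_2(l-1)\le\alpha n$, we have $\sum_xu\mu(x)/\omega(x)\le2$. By H\"older's inequality, for any set $A$ of addable boxes,
\begin{align*}
E\left(Y_l^{-1/4}{\bf 1}_{\{X_l\in A\}}\,\big|\,\lambda^{l-1}\right)&=\sum_{x\in A}\mu(x)^{1/4}\left(\frac{u\mu(x)}{\omega(x)}\right)^{1/2}\omega(x)^{1/4}\\
&\le\sqrt2\,(\mu(A)\omega(A))^{1/4}.
\end{align*}
If $\lambda^{l-1}$ is thin, apply this to the set in the definition and to its complement, whose $\omega$-measure is at most $5$. This gives $E(Y_l^{-1/4}|\lambda^{l-1})\le4\eta^{1/4}$.

Conditioning successively in forward time, the event $\mathcal E$ of the lemma satisfies $E({\bf 1}_{\mathcal E}Y^{-1/4})\le(4\eta^{1/4})^k$. Hence
\[
P(\mathcal E)\le\left(E({\bf 1}_{\mathcal E}Y^{-1/4})\right)^{4/5}(EY)^{1/5}\le(2560\eta)^{k/5}=e^{-k}.\qedhere
\]
\end{proof}

\begin{lemma}\label{onestep}
There is a universal $c_0\in(0,1)$ with the following property. If $0<\theta\le c_0/\alpha$, $\gamma=c_0\min(1,\alpha n\theta^2)$ and $1\le k\le n/4$, then
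\[
P\left(|m_j(\theta)|>1-\gamma\text{ for all }n-2k\le j<n-k\right)\le e^{-k}+C\delta^2.
\]
\end{lemma}

\begin{proof}
Suppose first that $u\le\eta/4$, and take $c_0\le\eta/4$. By Lemma \ref{thin} it suffices to show that $|m_\tau(\theta)|\le1-\gamma$ when $\tau$ is not thin. Let $b$ be an argument of $m_\tau(\theta)$, let $\rho=(\eta/8)\min(1,\theta\sqrt{\alpha n})$, and let $A$ consist of the addable boxes $x$ for which $\theta x$ is within $\rho$ of $b+2\pi\ZZ$.

Each interval of length $2\rho/\theta$ contains at most $1+2\rho/(\alpha\theta)$ addable boxes. So $A$ is a union of at most this many sets whose points are at least $\pi/\theta$ apart. By (\ref{spaced}),
\[
\omega(A)\le\left(1+\frac{2\rho}{\alpha\theta}\right)(u+\alpha\theta)=u+\alpha\theta+2\rho+\frac{2\rho}{\theta\sqrt{\alpha n}}\le\eta.
\]
As $\tau$ is not thin, $\mu_\tau(A)<1-\eta$. Therefore, for $c_0$ small enough,
\[
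1-|m_\tau(\theta)|=\int(1-\cos(\theta x-b))\,\mu_\tau(dx)\ge\eta\rho^2/4\ge\gamma.
\]

Suppose now that $u>\eta/4$, so that $\alpha\ge cn$, and let $j=n-2k$. By Lemma \ref{moments} and Chebyshev's inequality, $M_4(j)\le C\alpha^3n$ outside an event of probability at most $C/\alpha\le C\delta^2$. When this bound holds, the inequality $\cos y\le1-y^2/2+y^4/24$ gives
\[
|m_j(\theta)|^2\le1-\theta^2\alpha j+\tfrac23\theta^4M_4(j)\le1-\alpha n\theta^2/4
\]
for $c_0$ small enough, and so $|m_j(\theta)|\le1-\gamma$.
\end{proof}

The next lemma turns a bound for one step into an exponential bound for many steps. It holds for every starting partition.

\begin{lemma}\label{manysteps}
Let $\theta>0$ and $0<\gamma\le1$, and suppose $|m_\tau(\theta)|\le1-\gamma$. If the growth process is started at $\tau$ and $X_1,\ldots,X_k$ are the contents added, then
\[
\left|Ee^{i\theta(X_1+\cdots+X_k)}\right|\le\exp\left(-\gamma k+4\alpha\theta^2k^2(1+\gamma^2k)\right).
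\]
\end{lemma}

\begin{proof}
In this proof time is counted from $\tau$, so $m_0=m_\tau$. Take $\chi(z)=e^{isz}$, $s\ge0$, in (\ref{dd}), and write the divided difference as the integral of $\chi''$ over a triangle. This gives
\begin{equation}\label{volterra}
m_j(s)=m_{j-1}(s)-\alpha\int_0^sm_{j-1}(s-r)e^{irX_j}\kappa(r)\,dr,
\end{equation}
where $\kappa(r)=\int_0^re^{i\alpha y-i(r-y)}dy$ satisfies $|\kappa(r)|\le r$.

For an integer $v\ge0$, call a list of nonnegative numbers \emph{$v$-admissible} if one can mark at most $v$ entries so that the marked entries sum to at most $v\theta$ and all other entries equal $\theta$. For $0\le j\le k$ let
\[
\Theta_j(v)=\sup\left|E\left[e^{i\theta(X_1+\cdots+X_j)}\prod_{l=1}^{k-j}m_j(s_l)\right]\right|,
\]
the supremum being over $v$-admissible lists $(s_1,\ldots,s_{k-j})$. We must bound $\Theta_k(0)$.

For $j\ge1$, substitute (\ref{volterra}) in each factor and expand. Consider the term in which the integral is chosen for the indices $l$ in a set $A$ of size $d$, with integration variables $r_l$. Averaging over $X_j$ produces the new factor $m_{j-1}(\theta+\sum_Ar_l)$. So the integrand is an expectation of the same form at time $j-1$, with $s_l$ replaced by $s_l-r_l$ for $l\in A$, and with one new entry $\theta+\sum_Ar_l$.

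If $d=0$, the new list is $v$-admissible. If $d\ge1$, mark in addition the entries in $A$ and the new entry. There are then at most $v+d+1$ marked entries, with sum at most $(v+d+1)\theta$, so the new list is $(v+2d)$-admissible. The measure of integration has total variation at most $\prod_A\alpha s_l^2/2$, and $\sum_ls_l^2\le(k+v^2)\theta^2$. Summing over $A$,
\begin{equation}\label{rec}
\Theta_j(v)\le\sum_{d\ge0}\frac1{d!}\left(\frac{\alpha\theta^2(k+v^2)}2\right)^d\Theta_{j-1}(v+2d).
\end{equation}

We claim that for all $j$ and $v$,
\[
\Theta_j(v)\le\exp\left(v-\gamma k+4j\alpha\theta^2(k+\gamma^2k^2)\right).
\]
For $v\ge\gamma k$ this holds because $\Theta_j(v)\le1$. For $v<\gamma k$ it holds at $j=0$ because $\Theta_0(v)\le(1-\gamma)^{k-v}$, and it passes from $j-1$ to $j$ by (\ref{rec}), since $e^2/2<4$. The case $j=k$, $v=0$ is the lemma.
\end{proof}

Lemmas \ref{onestep} and \ref{manysteps} will suffice unless $\alpha\theta^2$ exceeds a negative power of $\log n$. For the remaining frequencies we rearrange boxes near the boundary of the partition. This requires the following estimates for the weights $J(\lambda)=\Jack_\alpha(\lambda)/|\lambda|!$.

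\begin{lemma}\label{weights}
Let $\tau$ be a partition.
\begin{enumerate}
\item If $x$ is addable, then
\[
|G_\tau(x+i)|^2/(4\alpha)\le J(\tau+x)/J(\tau)\le\alpha|G_\tau(x+i)|^2.
\]
\item For real $x,x'$ we have $|G_\tau(x+i)|\le(1+|x-x'|)^2|G_\tau(x'+i)|$. Adding a box to $\tau$ changes $|G_\tau(x+i)|$ by a factor of at most $1+\alpha$.
\item If $x\ne x'$ are both addable, then
\[
\frac{J(\tau+x+x')J(\tau)}{J(\tau+x)J(\tau+x')}=H(x-x'),\qquad H(z)=\frac{z^2(z^2-\beta^2)}{(z^2-\alpha^2)(z^2-1)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $\lambda=\tau+x$ we have $J(\lambda)/J(\tau)=p/(|\lambda|q)$, which lies in $[p^2/\alpha,\alpha p^2]$ by Lemma \ref{pq}. So part 1 follows from $p\le|G_\tau(x+i)|\le2p$. The first inequality here comes from the imaginary part of the integral in (K1). For the second, write $|G_\tau(x+i)|/p$ as the product of $|1+i/(x-z)|$ over the zeros $z$, divided by the same product over the poles $z\neq x$. By interlacing, every zero except the nearest one on each side of $x$ can be paired with a pole closer to $x$. Those two zeros contribute at most $\sqrt2$ each.

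For part 2, $-G_\tau$ maps the upper half plane into itself, so it does not increase hyperbolic distance. The hyperbolic distance from $x+i$ to $x'+i$ is at most $2\log(1+|x-x'|)$, and $\log|z|$ is $1$-Lipschitz in this metric. The last assertion follows from (\ref{R}), since $|R-1|\le\alpha$ and $|1/R-1|\le\alpha$ on the line $\operatorname{Im}z=1$.

For part 3, add $x'$ to both $\tau$ and $\lambda=\tau+x$. By (\ref{R}), (K1) and (K2), this multiplies $p$ by $R(x-x')$ and divides $|\lambda|q$ by $R(x-x'+\beta)$. Finally, $R(z)R(z+\beta)=H(z)$.
\end{proof}

Conditioning on all but a sparse family of local variables is a standard device in local limit theorems for Gibbs fields \cite{DT}, \cite{CCT}. In the next proof each local rearrangement preserves the number of boxes, which makes distant rearrangements almost independent.

\begin{lemma}\label{switch}
For $n$ larger than a universal constant, if $1\le\alpha\le\log^4n$ and
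\[
\max\left(|e^{i\theta}-1|,|e^{i\alpha\theta}-1|\right)\ge\log^{-5}n,
\]
then $|Ee^{i\theta S_n}|\le n^{-7/4}$.
\end{lemma}

\begin{proof}
Let $\Lambda$ denote a power of $\log n$ with a universal exponent, which may change at each occurrence. Write $[y]=|e^{i\theta y}-1|$, so that $[y+y']\le[y]+[y']$. Put $K=\log^6n$ and $I=\sqrt n\log^3n$.

Identify a partition with the function on $\ZZ$ whose value at $\nu$ is its number of boxes on diagonal $\nu$, that is, with column minus row equal to $\nu$. A finitely supported function is a partition exactly when its increment from $\nu-1$ to $\nu$ lies in $\{0,1\}$ for $\nu\le0$ and in $\{0,-1\}$ for $\nu\ge1$.

A \emph{move} is a function $\xi:\ZZ\to\{0,\pm1\}$ with sum zero, whose support has two or four points, lies in $[-I,I]$, and has diameter at most $K$. If $\lambda$ is a partition, then at most one of $\lambda\pm\xi$ is a partition, as the increment at the leftmost point of the support shows. Call it $\xi\lambda$ if it exists, and otherwise put $\xi\lambda=\lambda$. This defines an involution on the partitions of $n$. Say that $\xi$ is \emph{useful} at $\lambda$ if
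\[
[S(\xi\lambda)-S(\lambda)]\ge(3K\log^5n)^{-1}.
\]

We first show that, with probability at least $1-n^{-2}$, at least $c\sqrt n/\log^2n$ moves are useful at $\lambda^n$. A partition that is not thin has more than $\eta/u$ addable boxes, and a growth step lowers their number by at most one. By Lemma \ref{thin} with $k=\lceil2\log n\rceil$ and $j=n-k$, the partition $\lambda^n$ thus has at least $c\sqrt n/\log^2n$ addable boxes with probability at least $1-n^{-2}$.

An addable box on a diagonal outside $[-I,I]$ lies in one of the first $n/I+1$ rows or columns, so there are at most $2n/I+2$ such boxes. Split the others into disjoint runs of five consecutive addable boxes. At most $2I/K$ runs have diameter greater than $K$, measured in diagonals, so $c\sqrt n/\log^2n$ runs have diameter at most $K$.

Each of these runs contains a useful move. To see this, write its addable and removable boxes as $x_0<y_1<x_1<\cdots<y_4<x_4$, and let $w,w'\le K$ be as in (\ref{gaps}) for $x=x_1$. Consider the moves that transfer one of $y_1,y_2,y_3$ to $x_4$, or one of $y_3,y_4$ to $x_1$. If $w'\ge2$, consider also the move that transfers $y_3$ and $y_4$ to $x_1$ and the box to its right. All of these produce partitions. Let $\epsilon$ be the largest value of $[S(\xi\lambda)-S(\lambda)]$ among them. Then
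\[
[\alpha+w-1]=[x_1-y_1]\le3\epsilon,\qquad[(w'-1)\alpha+1]=[y_2-x_1]\le3\epsilon.
\]
If $w'=1$, it follows that $[1]\le3\epsilon$ and $[\alpha]\le3w\epsilon$. If $w'\ge2$, then
\[
[\alpha]\le[2x_1+\alpha-y_3-y_4]+[x_1-y_3]+[x_1-y_4]\le3\epsilon,
\]
and so $[1]\le3w'\epsilon$. In both cases $3K\epsilon\ge\log^{-5}n$, as required.

Next, independently of $\lambda^n$, draw $r=\lceil n^{1/50}\rceil$ independent uniform moves. Retain those whose support is at distance at least $d=n^{23/50}$ from the supports of all earlier draws. There are at most $\Lambda\sqrt n$ moves in all, and the earlier draws exclude at most $\Lambda rd=o(\sqrt n/\log^2n)$ of them. So on the event above, each draw is useful and retained with conditional probability at least $1/\Lambda$. By a binomial tail bound, with probability at least $1-2n^{-2}$ at least $r/\Lambda$ retained moves are useful at $\lambda^n$.

Condition on the retained moves and on the orbit of $\lambda^n$ under them. Their supports are far apart, so they commute, and the boxes changed by one are not affected by the others. The orbit is therefore a cube $\{0,1\}^{r'}$ with $r'\le r$. On this cube $S$ is affine, the set of useful retained moves is constant, and the conditional law is proportional to $J$. We claim that for $\lambda$ in the orbit and distinct retained moves $\xi,\xi'$,
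\begin{equation}\label{ising}
\frac1\Lambda\le\frac{J(\xi\lambda)}{J(\lambda)}\le\Lambda,\qquad
\left|\log\frac{J(\xi\xi'\lambda)J(\lambda)}{J(\xi\lambda)J(\xi'\lambda)}\right|\le\frac\Lambda{d^4}.
\end{equation}

The content of the first box outside $\lambda$ on a diagonal increases by $1$ or $\alpha$ from each diagonal to the next, and exceeds the content of the last box inside by $\beta$. So the boxes changed by one move have contents within $\Lambda$ of each other, while those changed by $\xi$ and by $\xi'$ have contents at least $d-\alpha$ apart. The partitions $\lambda$ and $\xi\lambda$ arise from their intersection by adding equally many boxes, at most two. Parts 1 and 2 of Lemma \ref{weights} thus give the first claim.

For the second claim, let $A_0,A_1$ be the sets of boxes removed and added by $\xi$, and let $A_0',A_1'$ be those for $\xi'$. Apply part 3 of Lemma \ref{weights} repeatedly, starting from the intersection of the four partitions. The logarithm in (\ref{ising}) equals
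\[
\sum_{j,l\in\{0,1\}}(-1)^{j+l}\sum_{x\in A_j}\sum_{x'\in A_l'}\log H(x-x').
\]
Since $|A_0|=|A_1|$ and $|A_0'|=|A_1'|$, this is a sum of at most four mixed second differences of $\log H$, with steps at most $\Lambda$. As $|(\log H)''(z)|\le C\alpha^2/z^4$ for $|z|\ge2\alpha$, the claim follows.

By (\ref{ising}), $\log J$ is within $r^2\Lambda d^{-4}\le\Lambda n^{-9/5}$ of an affine function on the cube with slopes at most $\log\Lambda$ in modulus. So the conditional law is within $\Lambda n^{-9/5}$, in total variation, of a product measure in which each coordinate takes each value with probability at least $1/\Lambda$. Under that measure $Ee^{i\theta S}$ factors, and each useful coordinate contributes a factor of modulus at most $1-1/\Lambda$. Altogether,
\[
|Ee^{i\theta S_n}|\le2n^{-2}+e^{-r/\Lambda}+\Lambda n^{-9/5}\le n^{-7/4}.\qedhere
\]
\end{proof}

We can now verify (\ref{H2}).

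\begin{lemma}\label{decay}
If $\delta$ is smaller than a universal constant, then $f(t)=Ee^{itW_\alpha}$ satisfies $|f(t)|\le C\delta^2\sqrt t$ for $\delta^{-1/40}\le t\le c_0/\delta$.
\end{lemma}

\begin{proof}
Let $\theta=t/\sigma\le c_0/\alpha$, $\epsilon=\alpha\theta^2=t^2/\binom n2$ and $\ell=\log(1/\delta)$. Note that $n\ge1/\delta$, so $n$ is large and $\ell\le\log n$.

Suppose $\epsilon\le\ell^{-4}$. Let $\gamma=c_0\min(1,n\epsilon)$ and $k=\lceil2\ell/\gamma\rceil$. For small $\delta$,
\[
k\le C\ell\max(1,n/t^2)\le n/4,\qquad \epsilon/\gamma^2\le C\max(\epsilon,t^{-2})\le C\ell^{-4}.
\]
By Lemma \ref{onestep}, outside an event of probability $C\delta^2$ there is a time $j$ in $[n-2k,n-k)$ with $|m_j(\theta)|\le1-\gamma$. Apply the Markov property at the first such time, and Lemma \ref{manysteps} to the remaining steps, whose number is between $k$ and $2k$. This gives
\[
|f(t)|\le C\delta^2+\exp\left(-2\ell+C\epsilon\ell^3/\gamma^2\right)\le C\delta^2.
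\]

Suppose $\epsilon>\ell^{-4}$. As $\alpha\theta\le1$, we have $\epsilon\le\min(\theta,1/\alpha)$. Hence $\alpha\le\log^4n$ and $\log^{-4}n\le\theta\le1$, so Lemma \ref{switch} applies. Also $t\ge n/(2\log^2n)$, and therefore $|f(t)|\le n^{-7/4}\le\delta^2\sqrt t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{jackbound}]
Let $\delta_0$ be a small universal constant, and suppose first that $\delta\le\delta_0$. By Lemmas \ref{moments} and \ref{decay}, Theorem \ref{main} applies with $L=c_0/\delta$, and gives $\|F-\Phi\|\le C\delta$.

For the lower bounds, fix a smooth probability density $\rho$ supported in $[1,2]$, and let $\hat\rho(x)=\int\rho(t)e^{itx}dt$. Its derivative is bounded and integrable, so
\[
\left|\int\rho(t)(f(t)-g(t))\,dt\right|=\left|\int\hat\rho\,'(x)(F(x)-\Phi(x))\,dx\right|
\]
is at most $C\min(\|F-\Phi\|_1,\|F-\Phi\|_\infty)$. By (\ref{local}) the integral on the left equals $-ic_3\kappa_3+c_4\kappa_4+O(\delta^{3/2})$, with universal $c_3,c_4>0$. By (\ref{kappas}), $\kappa_3+\kappa_4=\delta-1/\sigma+4/n\ge\delta$. So both distances are at least $c\delta$ when $\delta_0$ is small enough.

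Suppose now that $\delta>\delta_0$. The upper bounds hold because $\|F-\Phi\|_\infty\le1$ and $\|F-\Phi\|_1\le2$. The partition with a single column has probability
\[
\prod_{j=0}^{n-1}\frac\alpha{\alpha+j}\ge e^{-1/\delta^2}\ge e^{-1/\delta_0^2},
\]
so $\|F-\Phi\|_\infty\ge e^{-1/\delta_0^2}/2$. Finally $\|F-\Phi\|_1\ge\|F-\Phi\|_\infty^2/2$, since $F$ is monotone and $\Phi$ is $1$-Lipschitz.
\end{proof}

\section{Exact constants for fixed $\alpha$} \label{fixed}

Fix $\alpha>0$. If $\alpha$ is rational, let $h>0$ be defined by $\ZZ+\alpha\ZZ=h\ZZ$, so that $S_n$ takes values in $h\ZZ$. If $\alpha$ is irrational, let $h=0$. Put $s(y)=1/2-(y-\lfloor y\rfloor)$ and
\[
Q(x)=\frac{\alpha-1}{3\sqrt{2\alpha}}(x^2-1)+\frac{x^3-3x}6 .
\]

\begin{theorem}\label{exact}
As $n\to\infty$, the distribution function of $W_\alpha$ satisfies
\begin{equation}\label{edge}
F(x)=\Phi(x)+\frac{\varphi(x)}n\left(h\sqrt{2/\alpha}\;s(\sigma x/h)-Q(x)\right)+o(1/n),
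\end{equation}
both uniformly and in $L^1$, the term containing $s$ being absent when $h=0$. Consequently
\begin{align*}
n\|F-\Phi\|_\infty&\to\max_x\ \varphi(x)\left(|Q(x)|+h/\sqrt{2\alpha}\right),\\
n\|F-\Phi\|_1&\to\int_{-\infty}^\infty\int_{-1/2}^{1/2}\varphi(x)\left|yh\sqrt{2/\alpha}-Q(x)\right|dy\,dx .
\end{align*}
If $\alpha$ is rational, then also
\begin{equation}\label{llt}
\sup_{k\in h\ZZ}\left|\frac\sigma hP(S_n=k)-\varphi(k/\sigma)\right|\to0 .
\end{equation}
\end{theorem}

For Plancherel measure the Kolmogorov distance is thus asymptotic to $c/n$ with $c\approx0.33$. In that case $n!P(S_n=k)$ is the multiplicity of $k$ as an eigenvalue of the Cayley graph of the symmetric group generated by all transpositions. So (\ref{llt}) gives the asymptotics of these multiplicities for $k=O(n)$.

\begin{proof}
Replacing $\alpha$ by $1/\alpha$ reflects the law of $W_\alpha$, replaces $Q(x)$ by $-Q(-x)$, and preserves $h/\sqrt\alpha$ and $\sigma/h$. We may therefore assume $\alpha\ge1$. Now $\delta$ has order $1/n$. By (\ref{Psi}) and (\ref{kappas}), $\|\Psi-\Phi+\varphi Q/n\|=O(n^{-2})$. Let $t_0=\delta^{-1/40}$, and fix a positive integer $A$.

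Suppose $\alpha$ is irrational. Then $\max(|e^{i\theta}-1|,|e^{i\alpha\theta}-1|)$ is bounded away from zero for $c_0/\alpha\le\theta\le A$. For such $\theta$ and large $n$, Lemma \ref{switch} gives $|f(t)|\le n^{-7/4}\le\delta^2\sqrt t$ at $t=\theta\sigma$. Together with Lemma \ref{decay}, this proves (\ref{H2}) with $L=A\sigma$ and a universal $B$. By (\ref{global}), $\limsup n\|F-\Psi\|\le C/A$. Since $A$ is arbitrary, (\ref{edge}) follows.

Suppose $\alpha$ is rational, and let $\varepsilon=h/\sigma$. The same argument, applied for $c_0/\alpha\le\theta\le\pi/h$, gives $|f(t)|\le C\delta^2\sqrt t$ on $[t_0,\pi/\varepsilon]$. As $|f|$ is even and has period $2\pi/\varepsilon$, this bound holds at every $t>0$ whose distance from $(2\pi/\varepsilon)\ZZ$ is at least $t_0$.

Let $Y=W_\alpha+\varepsilon U$, with $U$ independent of $W_\alpha$ and uniform on $[-1/2,1/2]$. Then $f_Y=f\zeta$, where $\zeta(t)=2\sin(\varepsilon t/2)/(\varepsilon t)$. Apply Lemma \ref{smooth} to $Y$ with $L=(2A+1)\pi/\varepsilon$, dividing $(0,L)$ into intervals of three kinds.
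\begin{enumerate}
\item On $(0,t_0)$, the function $(\zeta-1)/t$ and its derivative are $O(\varepsilon^2t_0)$. By (\ref{near}) the contribution is $O(\delta^{5/4}+\varepsilon^2t_0^2)$.
\item Within distance $t_0$ of one of the $A$ positive multiples of $2\pi/\varepsilon$, the function $\zeta/t$ and its derivative are $O(\varepsilon^2t_0)$. Each such interval contributes $O(\varepsilon^2t_0^2)$.
\item On each of the other $A+1$ intervals, (\ref{far}) applies, and $\zeta,\zeta'$ are bounded. Each contributes $O(\delta^{161/160})$.
\end{enumerate}
Here we used $|f|,|f'|\le1$, and that $\psi$ contributes $O(\delta^2)$ beyond $t_0$. All these contributions are $o(1/n)$. Letting $A\to\infty$ as before, we obtain
\begin{equation}\label{Y}
\|F_Y-\Psi\|=o(1/n).
\end{equation}

The density $\varphi_n$ of $Y$ equals $P(W_\alpha=w)/\varepsilon$ on the interval of length $\varepsilon$ centered at $w\in\varepsilon\ZZ$, and this is the difference quotient of $F_Y$ over that interval. Since $\varepsilon$ has order $1/n$, (\ref{Y}) shows that $\varphi_n\to\varphi$ uniformly, which proves (\ref{llt}). By Scheff\'e's lemma the convergence also holds in $L^1$. Directly from the definition of $Y$,
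\[
F(x)-F_Y(x)=\varepsilon\,s(x/\varepsilon)\,\varphi_n(x).
\]
As $n\varepsilon\to h\sqrt{2/\alpha}$, combining this with (\ref{Y}) proves (\ref{edge}). The two limits follow because $s(x/\varepsilon)$ runs linearly through $(-1/2,1/2]$ on each period, and the period tends to zero.
\end{proof}

\end{document}
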